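# A short proof of shattering for random colouring, k-SAT and hypergraph 2-colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas and Coja-Oghlan's shattering theorem says that the solutions of these three random problems split into exponentially many well-separated regions, from the algorithmic barrier almost up to the satisfiability threshold. We prove the theorem in its full range by union bounds. The only input is the earlier fact that solutions exist. The proof needs no planted model, no sharp threshold for the number of solutions and no optimisation over stochastic matrices. An optional appendix removes the one input as well.

## 1. The theorem and what is new

An instance has $n$ variables with values in $[q]$. The random instance $I$ consists of $m=\lfloor rn\rfloor$ distinct constraints chosen uniformly from a set $\mathcal C$.

| problem | $\mathcal C$ | $q$ | $p$ |
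|---|---|---|---|
| graph $k$-colouring | all edges | $k$ | $1/k$ |
| $k$-SAT | all $k$-clauses | $2$ | $2^{-k}$ |
| hypergraph 2-colouring | all $k$-sets | $2$ | $2^{1-k}$ |

By convexity, every assignment violates at least a fraction $p-O(1/n)$ of $\mathcal C$. We call the last two problems *Boolean*.

A *path* in $[q]^n$ changes one coordinate at a time. Its *height* is the largest number of constraints violated by one of its points. A *cluster* is a connected component of the set of solutions, and a *region* is a non-empty union of clusters.

Following [1], the solution set *shatters* if there are constants $\beta,\gamma,\zeta,\theta>0$ such that, with high probability (w.h.p.) as $n\to\infty$, it can be partitioned into regions so that:

1. there are at least $e^{\beta n}$ regions;
2. each contains at most an $e^{-\gamma n}$ fraction of the solutions;
3. any two are at Hamming distance at least $\zeta n$;
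4. every path between two of them has height at least $\theta n$.

**Theorem** ([1, Theorems 1–3]). *There is a sequence $\varepsilon_k\to0$ such that the solution set shatters*

- *for $k$-colouring, whenever the average degree $d=2r$ satisfies $(1+\varepsilon_k)k\ln k\le d\le(2-\varepsilon_k)k\ln k$;*
- *for the Boolean problems, whenever $(1+\varepsilon_k)\frac{\ln k}{k}\le pr\le(1-\varepsilon_k)\ln2$.*

### Previous proofs

Clustering in $k$-SAT at densities $\Theta(2^k)$ was proved by Mézard, Mora and Zecchina [12] and by Achlioptas and Ricci-Tersenghi [6]. The argument of [1] for the full range has four stages:

- The second moment estimates of [3, 4, 5] give many solutions with positive probability.
- Friedgut's criterion, with a separate argument for each problem, raises this to high probability.
- A transfer theorem passes to the planted model.
- A first moment finds a barrier there. For colouring it uses the matrix optimisation theorem of [4].

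The hypergraph proof is omitted in [1]. The later treatments that I know, such as [2, 8], keep this architecture.

### What is new

- **Counting.** Satisfiability at a higher density already forces enough solutions (Lemma 1). This one paragraph replaces the first two stages.
- **Geometry.** One argument derives properties 1–4, for all three problems, from a first moment involving only exact solutions (Section 3). Comparing a first moment with a lower bound on the number of solutions is the idea behind the transfer theorem of [1], but we do not need that theorem.
- **Colouring.** An encoding argument replaces the matrix optimisation (Section 5).

The last item also repairs a step in the arXiv version of [1]. There the first moment exponent is asserted to be negative at the overlap matrix with diagonal entries $k^{-1}-k^{-3/2}$ and equal off-diagonal entries. This matrix recolours a fraction $\alpha=k^{-1/2}$ of the vertices. Its entropy is asymptotic to $\alpha\ln(k/\alpha)=\frac32\alpha\ln k$ and its cost to $\alpha d/k$. So the exponent is positive for large $k$ when $d\le1.49\,k\ln k$.

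Sections 2–5 are the complete proof. The separate theorems of [1] on rigid and loose variables are not treated here.

### Parameters

Take $\varepsilon_k=(\ln k)^{-1/4}$ for all sufficiently large $k$. For the other $k$ take $\varepsilon_k=1$, which makes the ranges empty. From now on $k$ is large, and $n$ is large in terms of $k$ and $r$. Implied constants may depend on $k$. Put

$$\delta=\frac{\varepsilon_k}{10},\qquad s=\ln q-pr,\qquad \eta=\begin{cases}5(\ln k)/k&\text{for graph colouring,}\\ 1/k&\text{for the Boolean problems.}\end{cases}$$

The upper bounds on $r$ give $s\ge5\delta\ln q$, which is much larger than $\eta$. We write $h$ for the binary entropy, with natural logarithms.

## 2. Satisfiability gives many solutions

We quote three results that are also inputs to [1]. W.h.p.:

- $G(n,d/n)$ is $k$-colourable if $d<2(k-1)\ln(k-1)$ (Achlioptas and Naor [4]);
- a random $k$-CNF is satisfiable up to density $2^k\ln2-Ck$, for an absolute constant $C$ (Achlioptas and Peres [5]);
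- a random $k$-uniform hypergraph is 2-colourable up to density $2^{k-1}\ln2-1$, for large $k$ (Achlioptas and Moore [3]).

In particular, with room to spare, the random instance of density $r^*=(\ln q-\eta)/p$ has a solution w.h.p.

**Lemma 1.** *W.h.p. $I$ has at least $e^{(s-\eta)n}/n$ solutions.*

*Proof.* Note that $p(r^*-r)=s-\eta>0$. Add uniformly random new constraints to $I$, one at a time, until there are $\lfloor r^*n\rfloor$. A given solution survives each step with conditional probability at most $1-p+O(1/n)$. So it survives all the steps with probability $O(e^{-(s-\eta)n})$. If $I$ has fewer than $e^{(s-\eta)n}/n$ solutions, the probability that any survives is $O(1/n)$. But w.h.p. some solution survives. ∎

## 3. Reduction to a first moment

For each problem we shall choose an integer $b$ and an integer-valued function $\Delta(\sigma,\tau)$ on pairs of assignments. The function changes by at most $1$ when one coordinate of $\tau$ changes. The *ball* of $\sigma$ is $\{\tau:\Delta(\sigma,\tau)<b\}$.

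A solution $\sigma$ of an instance is *exposed* if $\Delta(\sigma,\sigma)\ge b$, or if the instance has a solution $\tau$ with $\Delta(\sigma,\tau)=b$. Let $X(\cdot)$ count the exposed solutions of an instance.

Let $J$ contain each constraint independently with probability $\pi=rn/|\mathcal C|$.

**Proposition 2.** *We can choose $\Delta$ and $b$ so that*

*(a) every ball has at most $e^{(s-4\eta)n}$ points;*

*(b) $\mathbb E X(J)\le e^{(s-4\eta)n}$.*

*Proof of the Theorem from Proposition 2.* Choose $\theta\in(0,1)$ with $(2er/\theta)^\theta\le e^\eta$. Put

$$X^*(J)=\sum_{F\subseteq J,\ |F|\le\theta n}X(J\setminus F).$$

Adding $j$ constraints to an instance multiplies its probability by $(\pi/(1-\pi))^j\le(2\pi)^j$. Hence

$$\mathbb EX^*(J)\le\mathbb EX(J)\sum_{j\le\theta n}\binom{|\mathcal C|}{j}(2\pi)^j\le\mathbb EX(J)\,(2er/\theta)^{\theta n}\le e^{(s-3\eta)n}.$$

The instance $I$ is $J$ conditioned on $|J|=m$, an event of probability at least $1/n$. By Markov's inequality, w.h.p. $X^*(I)\le e^{(s-2\eta)n}$.

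Put two solutions of $I$ in the same region if a path of height at most $\theta n$ joins them. This partitions all the solutions into unions of clusters, and property 4 holds by definition.

Suppose a region is not contained in any ball, and let $\sigma$ be one of its points. Some path of height at most $\theta n$ leads from $\sigma$ to a point outside the ball of $\sigma$. So either $\Delta(\sigma,\sigma)\ge b$, or the path contains a point $\tau$ with $\Delta(\sigma,\tau)=b$. In the second case, deleting the constraints violated by $\tau$ exposes $\sigma$. Thus $X^*(I)$ counts every point of the region.

Together with (a), this shows that w.h.p. every region has at most $e^{(s-2\eta)n}$ points. Lemma 1 now gives property 2, and hence property 1, with $\beta=\gamma=\eta/2$.

Finally, a set of at most $\zeta n$ variables meets at most a fraction $k\zeta$ of $\mathcal C$. The probability that some such set meets more than $\theta n$ constraints of $I$ is at most $2^n2^m(k\zeta)^{\theta n}$. This tends to $0$ for small $\zeta>0$. So w.h.p. a shortest path between any two solutions at distance at most $\zeta n$ has height at most $\theta n$. This gives property 3. ∎

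## 4. Proposition 2 for the Boolean problems

This is the usual count of pairs at a given distance [1, 6, 12]. Let $\Delta$ be Hamming distance, $\alpha=\delta/k$ and $b=\lfloor\alpha n\rfloor$. At most $e^{h(\alpha)n}$ points lie within distance $b$ of a given point, and

$$h(\alpha)\le\alpha\ln(e/\alpha)\le(1+\delta)\,\delta\,\frac{\ln k}{k}.$$

This proves (a).

Let $\sigma,\tau$ be at distance $b$. We claim that, up to $O(1/n)$, the fraction of constraints violated by at least one of them is at least

$$p\left[(1-\alpha)^k+2k\alpha(1-\alpha)^{k-1}\right]\ge p(1-\delta)(1+2\delta).\tag{1}$$

Count only constraints with at most one variable on which $\sigma$ and $\tau$ differ. For $k$-SAT this gives the left side of (1).

For hypergraphs, let $y$ and $z$ be the fractions of vertices that have the first, respectively second, colour in both assignments. The count gives $y^k+z^k+k\alpha(y^{k-1}+z^{k-1})$. Since $y+z=1-\alpha$, convexity gives (1).

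So the expected number of pairs of solutions of $J$ at distance $b$ is $O(e^{(s+g)n})$, where

$$g=h(\alpha)-pr\,\delta(1-2\delta)\le\frac{\delta\ln k}{k}\big[1+\delta-(1+10\delta)(1-2\delta)\big]\le-\frac{6\delta^2\ln k}{k}.$$

Since $\delta^2\ln k\to\infty$, we have $g\le-5\eta$. This proves (b). ∎

## 5. Proposition 2 for graph colouring

Put $N=n/k$ and $c=r/k$, so that $c\ge\frac12(1+10\delta)\ln k$. For assignments $\sigma,\tau$ let

$$a_{ij}=\frac{|\sigma^{-1}(i)\cap\tau^{-1}(j)|}{N},\qquad \Delta(\sigma,\tau)=\min_\rho\,\#\{i:a_{i,\rho(i)}<1-\delta\},$$

where $\rho$ ranges over the permutations of $[k]$. Thus $\Delta$ counts the colour classes of $\sigma$ that $\tau$ has broken. Changing one coordinate of $\tau$ affects only one row of $(a_{ij})$, so it changes $\Delta$ by at most $1$. Take $b=\lceil\ln k\rceil$.

A point in the ball of $\sigma$ agrees with some $\rho\circ\sigma$ outside a set of at most $(\delta+b/k)n$ vertices. The ball therefore has at most $k!\,2^nk^{(\delta+b/k)n}\le k^{2\delta n}$ points. This proves (a).

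Since $k^ne^{-cn}=e^{sn}$ and $k^{20N}=e^{4\eta n}$, part (b) follows if, for every fixed $\sigma$,

$$\Pr(\sigma\text{ is an exposed solution of }J)\le e^{-cn}k^{-20N}.\tag{2}$$

Let $x_i=|\sigma^{-1}(i)|/N$ and $D=\sum_i(x_i-1)^2$. There are $(k+D)N^2/2-n/2$ pairs that are monochromatic under $\sigma$, and $\pi N^2/2\ge cN$. Hence

$$\Pr(\sigma\text{ is a solution})=O(e^{-cn-cDN}).\tag{3}$$

If $\Delta(\sigma,\sigma)\ge b$, then $D\ge\delta^2b$. Since $\delta^2b\to\infty$ with $k$, (3) gives (2) in this case.

Otherwise, if $\sigma$ is exposed, there is a proper colouring $\tau$ with $\Delta(\sigma,\tau)=b$. Rename the colours of $\tau$ so that the identity attains the minimum. Then there is a set $B$ of $b$ colours such that

$$a_{jj}\ge1-\delta\quad(j\notin B),\qquad a_{ij}<1-\delta\quad(i,j\in B).\tag{4}$$

The second condition holds because otherwise a permutation of $B$ would lower the count.

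There are too many $\tau$ for a direct union bound. We record only those changes that are forced by recolouring the broken classes.

### The encoding

The following procedure reads a word over $[k]$. Start from $\sigma$ and erase the colours on $W=\sigma^{-1}(B)$. While an uncoloured vertex and an unread letter remain:

> Give the first uncoloured vertex $v$ the next letter as its colour. For each vertex $u$ that currently has this colour and satisfies $\sigma(u)\ne\sigma(v)$, ask whether $uv$ is an edge. If it is, erase the colour of $u$.

Consider the word that gives each processed vertex $v$ the colour $\tau(v)$. Since $\tau$ is proper, a question never erases a vertex that currently has its $\tau$-colour. So each vertex is processed at most once. The run ends with an assignment $\tau'$ that equals $\tau$ on the processed vertices and $\sigma$ elsewhere. The processed vertices are exactly those in $W\cup\{v:\tau'(v)\ne\sigma(v)\}$.

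Passing from $\tau$ to $\tau'$ leaves the rows in $B$ unchanged and can only increase the other diagonal entries. So (4) still holds. From now on $(a_{ij})$ is the matrix of $(\sigma,\tau')$.

Let $t$ be the length of the word and $t_1$ the number of its letters outside $B$. Let $M$ be the number of pairs that are monochromatic under $\tau'$ but not under $\sigma$. Each such pair is asked about when the later of its two vertices receives its final colour. Each "yes" erases a new vertex. Therefore

$$\text{the run asks at least $M$ distinct questions and hears “yes” at most $t$ times.}\tag{5}$$

### Three inequalities

The row sums of $(a_{ij})$ are the $x_i$. Let $y_j$ be its column sums, and put

$$R=\sum_jy_j^2-\sum_{i,j}a_{ij}^2,\qquad R'=\sum_ix_i^2-\sum_{i,j}a_{ij}^2,\qquad D'=\sum_j(y_j-1)^2.$$

These are non-negative, and $M=RN^2/2$. Since $\sum x_i=\sum y_j=k$, we have $D+R=D'+R'$. Call this number $K$. We claim that

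$$t_1\le\frac{KN}{2(1-\delta)},\qquad K\ge\frac{\delta^2b}{8},\qquad t\le\frac{17KN}{\delta^2}.\tag{6}$$

For the first inequality, note that $t_1=N\sum_{j\notin B}(y_j-a_{jj})$ and $R\ge\sum_{j\notin B}2a_{jj}(y_j-a_{jj})$, and apply (4).

For the second, each row $i\in B$ is of at least one of three kinds.

- Its sum is at most $1-\delta/2$. Then it contributes at least $\delta^2/4$ to $D$.
- Its sum is larger, and all its entries are below $1-\delta$. Then it contributes at least $x_i(x_i-1+\delta)\ge\delta/4$ to $R'$.
- Some $a_{ij}\ge1-\delta$. Then $j\notin B$ by (4), and the row contributes $2a_{ij}a_{jj}\ge1$ to $R$.

Hence $2K\ge D+R+R'\ge\delta^2b/4$.

For the third, use $y\le2+(y-1)^2$ and the first two inequalities:

$$t\le t_1+N\sum_{j\in B}y_j\le KN+(2b+D')N\le(2K+2b)N\le17KN/\delta^2.$$

### The union bound

Fix $B,t,t_1,M$ satisfying (6), where $R=2M/N^2$ and $K=D+R$. There are $O(n^4)$ such choices. For each, there are at most $(2b)^tk^{t_1}$ words.

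Condition on $\sigma$ being a solution, and fix a word. The procedure asks only about pairs that are bichromatic under $\sigma$. So each new question is answered "yes" with probability $\pi$, independently of earlier answers. Thus (5) has probability at most

$$\Pr(\mathrm{Bin}(M,\pi)\le t)\le\delta^{-t}(1-\pi+\pi\delta)^M\le\delta^{-t}e^{-(1-\delta)cRN}.$$

Multiply by (3) and by the number of words, and apply (6). Each choice of $B,t,t_1,M$ contributes at most

$$O(e^{-cn})\exp\left(KN\left[\frac{17}{\delta^2}\ln\frac{2b}{\delta}+\frac{\ln k}{2(1-\delta)}-(1-\delta)c\right]\right).$$

The last two terms in the bracket sum to at most $-3.5\,\delta\ln k$. The first has order $(\ln k)^{1/2}\ln\ln k$, which is negligible against $\delta\ln k=(\ln k)^{3/4}/10$. So the bracket is at most $-3\delta\ln k$.

By (6), $3\delta K\ge3\delta^3b/8\ge21$ for large $k$. Each choice therefore contributes $O(e^{-cn}k^{-21N})$, and summing gives (2). This proves Proposition 2 and the Theorem. ∎

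## Appendix (optional). Lemma 1 without the quoted results

The results of [3, 4, 5] were used only for Lemma 1. Here we prove that lemma from textbook inequalities, so the Theorem need not depend on those papers or on Friedgut's theorem.

### A. Graph colouring

We combine a crude form of the second moment bound of [4] with the concentration argument of Shamir and Spencer, Frieze, and Łuczak [14, 9, 11].

Draw the $2m$ endpoints of the edges independently. The graph is simple with probability bounded away from $0$, so w.h.p. statements transfer to $I$.

Let $\ell=k-3$. Let $Z$ count the proper $\ell$-colourings whose class sizes are within $1$ of $n/\ell$, and let $\mu=\mathbb EZ$. Then

$$\frac{\ln\mu}{n}\to\ln\ell+r\ln(1-1/\ell)\ge s-\frac{4\ln k+3}{k-4}>s-\eta.$$

For two assignments with such class sizes, put $a_{ij}=\ell|\sigma^{-1}(i)\cap\tau^{-1}(j)|/n$ and $V=\sum(a_{ij}-1/\ell)^2$. A random edge is proper under both with probability $(1-1/\ell)^2(1+V/(\ell-1)^2)+o(1)$. By Stirling's formula, each of the polynomially many matrices contributes to $\mathbb EZ^2/\mu^2$ at most

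$$\exp\left(n\left[\frac{rV}{(\ell-1)^2}-\frac1\ell\sum a_{ij}\ln(\ell a_{ij})\right]+o(n)\right).$$

Let $\varphi(x)=x\ln(\ell x)-x+1/\ell$. We have $\varphi(1/\ell)=\varphi'(1/\ell)=0$, and $\varphi''$ is decreasing. By Taylor's formula, $\varphi(x)/(x-1/\ell)^2$ is decreasing. At $x=1$ it is at least $\ln\ell-1$. Hence

$$\sum a_{ij}\ln(\ell a_{ij})=\sum\varphi(a_{ij})\ge(\ln\ell-1)V.$$

As $r\le(1-5\delta)k\ln k$, the bracket is at most $0$. The Paley–Zygmund inequality gives $\Pr(Z\ge\mu/2)\ge e^{-o(n)}$.

Let $Y$ be the least number of edges whose deletion makes $Z\ge\mu/2$. Changing one edge changes $Y$ by at most $1$, and $\Pr(Y=0)\ge e^{-o(n)}$. The bounded differences inequality gives first $\mathbb EY=o(n)$, and then $Y=o(n)$ w.h.p.

The expected number of $j$-sets spanning at least $3j/2$ edges is at most $(O(\sqrt{j/n}))^j$. Summing over $j$ up to any $o(n)$ bound shows that w.h.p. the endpoints of the deleted edges induce a 2-degenerate, hence 3-colourable, graph. Recolour them with the three spare colours. This gives at least $\ell^{-2Y}\mu/2\ge e^{(s-\eta)n}$ proper $k$-colourings. ∎

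### B. The Boolean problems

We follow a truncated logarithm of the number of solutions as constraints are added, as Talagrand did for the perceptron [15]. Variable deletion and the Efron–Stein inequality are also used in recent work on the satisfiability conjecture [7, 13, 16]. The contraction in Step 2 appears to be new.

Write assignments as points of $\{\pm1\}^n$. Here a constraint is a list of $k$ *slots*, each holding a variable (signed, for SAT), with repetitions allowed. We identify it with its set of satisfying assignments. For $A,T\subseteq\{\pm1\}^n$ put

$$w(A)=\sum_{\sigma\in A}e^{-k^3|\sum_v\sigma_v|},\qquad\Phi(A)=\max\{\ln w(A),\delta n\},\qquad L_A(T)=\Phi(A)-\Phi(A\cap T).$$

The *loss* $L_A(T)$ lies in $[0,n]$.

A *pin* is a subcube that fixes two variables. Two slots with distinct variables determine a pin that satisfies the constraint. For SAT, make both literals true. For hypergraphs, set the first variable to $+1$ and the second to $-1$. A pin is *free* for a subcube $Q$ if $Q$ fixes neither of its variables.

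**Step 1: one constraint.** Let $A\subseteq Q$, where $Q$ fixes at most $\sqrt n$ variables. Let $G(A)$ be the root mean square loss of the pin determined by two random slots, counting $0$ if they do not determine a free pin. We claim that, for $i=1,2$,

$$\mathbb E_C\,L_A(C)^i\le p\big(\kappa+k^{-10}G(A)^i\big).\tag{7}$$

Here $\kappa=1+3k^{-2}$ if $C$ is uniform. If $C$ is conditioned to have a given variable in a given slot, then $\kappa=3$.

We may assume $w(A)>e^{\delta n}$, since otherwise all losses vanish. Draw $\sigma,\tau$ independently from $A$, in proportion to their weights. With probability $1-o(1)$, uniformly in $A$,

$$\Big|\sum\sigma_v\Big|,\ \Big|\sum\tau_v\Big|\le n/k^3,\qquad\Big|\sum\sigma_v\tau_v\Big|\le(1-2/\sqrt k)\,n.$$

Indeed, the points failing the first bound have total weight at most $2^ne^{-n}$. Given $\sigma$, at most $2e^{h(1/\sqrt k)n}$ points fail the second, and $h(1/\sqrt k)<\delta$. Under these bounds, each of the four values of $(\sigma_v,\tau_v)$ has frequency at most $\frac12(1-\frac1{2\sqrt k})$.

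For a constraint made of $j\in[k-3,k]$ random slots, let $\xi$ be the probability that $\sigma$ violates it. It follows that

$$\mathbb E\xi\le2^{k-j}p(1+2k^{-2}),\qquad\mathbb E\xi^2\le4\cdot2^{-j}e^{-j/(2\sqrt k)}+o(1)\le pk^{-13}.$$

Drop the conditioned slot of $C$, if there is one. This can only increase the loss. If $\xi\le1/2$, then $L_A(C)\le-\ln(1-\xi)\le\xi+\xi^2<1$, so $L_A(C)^i\le\xi+\xi^2$.

Suppose $\xi>1/2$. Except on an event of probability $O(n\cdot n^{-(k-1)/2})=o(n^{-2})$, some two slots determine a free pin. The loss of $C$ is at most the loss of this pin, and the constraint formed by the other slots also has $\xi>1/2$. For a given pair of slots, the latter event is independent of the pin and has probability at most $4pk^{-13}$. Summing over the pairs proves (7).

**Step 2: pins have bounded loss.** Let $\lambda$ be $(r+1)n$ divided by the number of constraints, and note that $p(r+1)\le1$. Call a random instance $F$ *admissible* if each constraint $C$ occurs an independent Poisson number of times, with mean $\lambda_C\le\lambda$. Write $S(F)$ for its set of solutions.

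Let $\Lambda_u\le n$ be the supremum of $\|L_{Q\cap S(F)}(T)\|_2$ over admissible $F$, subcubes $Q$ fixing $u$ variables, and pins $T$ free for $Q$. We claim that

$$\Lambda_u\le5k^3+\tfrac12\Lambda_{u+2}\qquad\text{if }u+2\le\sqrt n.\tag{8}$$

Remove the constraints that contain a variable of $T$, and put them back at independent uniform times in $[0,1]$. The instance $F_t$ at time $t$ is admissible. Let $A_t=Q\cap T\cap S(F_t)$ and $Y_t=\Phi(A_0)-\Phi(A_t)$.

The two variables are unconstrained at time $0$, so $w(Q\cap S(F_0))\le4e^{4k^3}w(A_0)$. Hence

$$L_{Q\cap S(F)}(T)\le4k^3+2+Y_1.$$

Constraints with a given variable in a given slot arrive at total rate at most $r+1$, and there are $2k$ relevant choices of variable and slot. Put $y=\|Y_1\|_2$ and $\Lambda=\Lambda_{u+2}$. Relative to the subcube $Q\cap T$ we have $\|G(A_t)\|_2\le\Lambda$. Sum the jumps of $Y_t^2$, and use (7), $0\le Y_t\le Y_1$ and Cauchy–Schwarz:

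$$y^2=\int_0^1\mathbb E\sum_C\lambda_C\big(2Y_tL_{A_t}(C)+L_{A_t}(C)^2\big)\,dt\le4ky(3+k^{-10}\Lambda)+2k(3+k^{-10}\Lambda^2).$$

The sum runs over constraints containing a variable of $T$. Since $y^2\le ay+a'$ implies $y\le a+\sqrt{a'}$, we get $y\le13k+\Lambda/2$. This proves (8). Iterating it $\lfloor\sqrt n/2\rfloor$ times gives $\Lambda_0\le11k^3$.

**Step 3: conclusion.** Take $\lambda_C=\lambda$ for all $C$, and let all the constraints of $F$ arrive over $[0,1]$. By (7) and Step 2, at every time a new uniform constraint has expected loss at most $p(1+4k^{-2})$ and expected squared loss $O(1)$. Therefore

$$\mathbb E\Phi(S(F))\ge n\ln2-O(\ln n)-(r+1)np(1+4k^{-2})\ge(s-5k^{-2})n.$$

The Poisson form of the Efron–Stein inequality (the Poisson Poincaré inequality [10]) gives

$$\operatorname{Var}\Phi(S(F))\le\sum_C\lambda\,\mathbb EL_{S(F)}(C)^2=O(n).$$

By Chebyshev's inequality, w.h.p. $\Phi(S(F))\ge(s-\eta)n>\delta n$. Then $|S(F)|\ge w(S(F))\ge e^{(s-\eta)n}$.

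Finally, w.h.p. $F$ contains at least $m$ distinct members of $\mathcal C$. A uniformly chosen $m$ of them are distributed as $I$, and discarding the rest can only add solutions. ∎
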